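# A short Gaussian proof of the annulus crossing formula for level lines of the free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Liu and Wu computed the probability that all level lines of a Gaussian free field with alternating boundary values cross an annulus with a prescribed winding. We give a short proof of their theorem. The probability is an infinite product of cross-ratios. As the lines grow, this product is a martingale, because locally in time it is the conditional expectation of the exponential of one Gaussian variable: the smoothed flux of the field through fixed cuts. The proof uses no Loewner chain, no Itô calculus, no BPZ equation and no previously known connection probability.

## 1. The result

Fix $r>0$ and an even number $n=2N$. Let $\alpha_1<\dots<\alpha_n<\alpha_1+2\pi$ and $\beta_1<\dots<\beta_n<\beta_1+2\pi$. Extend these sequences to $\mathbb Z$ by $\alpha_{p+n}=\alpha_p+2\pi$ and $\beta_{p+n}=\beta_p+2\pi$. Put
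$$S=\{0<\operatorname{Im}z<r\},\qquad C=S/2\pi\mathbb Z,\qquad x_p=\alpha_p,\qquad y_p=\beta_p+ir .$$
The map $z\mapsto e^{iz}$ identifies the cylinder $C$ with the annulus $\{e^{-r}<|z|<1\}$. We identify sets and functions on $C$ with periodic ones on $S$.

Let $\Phi$ be the Gaussian free field (GFF) in $C$ whose boundary value on $(x_p,x_{p+1})\cup(y_p,y_{p+1})$ is $\pi$ for odd $p$ and $0$ for even $p$. Its covariance is the Dirichlet Green function, normalized by $G(z,w)\sim-\log|z-w|$. Let $\gamma^p$ be the level line of $\Phi$ from $x_p$, lifted to $S$. For $1\le m\le N$ and $\ell\in\mathbb Z$, let
$$E_{m,\ell}=\{\gamma^p\text{ ends at }y_{p+2m}+2\pi\ell\text{ for every }p\}.$$
This is the event that all lines cross the annulus with winding $(m;\ell)$.

The answer involves the theta functions
$$\Theta_1(x)=2e^{-r/4}\sin\frac x2\prod_{s\ge1}(1-e^{-2sr})(1-e^{-2sr+ix})(1-e^{-2sr-ix}),$$
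$$\Theta_3(x)=\prod_{s\ge1}(1-e^{-2sr})(1-e^{-(2s-1)r+ix})(1-e^{-(2s-1)r-ix}).$$
For $\varepsilon\in\{\pm1\}^n$, set
$$
\begin{aligned}
Z_\varepsilon(\alpha,\beta)={}&e^{nr/8}\prod_{s\ge1}(1-e^{-2sr})^{3n/2}\;\exp\Big(-\frac1{8r}\Big(\sum_{p=1}^n\varepsilon_p(\alpha_p-\beta_p)\Big)^2\Big)\\
&\times\prod_{1\le p<p'\le n}\big|\Theta_1(\alpha_{p'}-\alpha_p)\,\Theta_1(\beta_{p'}-\beta_p)\big|^{\varepsilon_p\varepsilon_{p'}/2}\prod_{p,p'=1}^n\Theta_3(\beta_{p'}-\alpha_p)^{-\varepsilon_p\varepsilon_{p'}/2}.
\end{aligned}
$$
Let $Z_{\rm ann}$ be $Z_\varepsilon$ with $\varepsilon_p=(-1)^p$, and let $Z^{(\ell)}_{\rm cro}(\alpha,\beta)=Z_{(1,\dots,1)}(\alpha,\beta+2\pi\ell)$. These are the partition functions of [HLW].

**Theorem 1** (Huang–Liu–Wu [HLW, Theorem 1.2]). *For $1\le m\le N$ and $\ell\in\mathbb Z$,*
$$\mathbb P[E_{m,\ell}]=\frac{Z^{(\ell)}_{\rm cro}\big(\alpha,(\beta_{2m+1},\dots,\beta_{2m+n})\big)}{Z_{\rm ann}(\alpha,\beta)} .$$
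*The probability that all lines cross the annulus is the sum of these ratios over $m$ and $\ell$.*

We prove it in the following equivalent form. **Throughout, $j$ denotes an odd integer and $k$ an even integer.**

**Theorem 2.** *Let $E$ be the event that $\gamma^p$ ends at $y_p$ for every $p$, and let $c=\pi/(2r)$. Then*
$$\mathbb P[E]=\prod_{k=2,4,\dots,n}\ \prod_{j\in2\mathbb Z+1}\frac{\sinh c(\alpha_j-\alpha_k)\,\sinh c(\beta_j-\beta_k)}{\cosh c(\alpha_j-\beta_k)\,\cosh c(\beta_j-\alpha_k)} .\tag{1}$$

### Previous work

Level lines of the continuum GFF were constructed by Schramm and Sheffield [SS] and Dubédat [D]. Peltola and Wu [PW] found their connection probabilities in simply connected domains. Single level lines in multiply connected domains were studied in [HBB, IK, ASW, ALS1, AB].

To our knowledge, the only earlier proof of Theorem 1 is that of [HLW]. It has five steps.

1. Identify the annulus Loewner driving process of $\gamma^1$.
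2. Verify the annulus BPZ equations for both partition functions by an elliptic function computation, and deduce from Itô's formula that their ratio is a local martingale.
3. Show that the ratio is at most $1$.
4. Find its terminal value from the asymptotics of the Loewner maps as the modulus tends to $0$.
5. Apply the rainbow formula of [PW] to the remaining lines.

### What is new

The theorem is not new; the proof is. We keep from [HLW] the plan of stopping a bounded martingale. We also use Jacobi's imaginary transformation, by which they rewrite the ratio as a product equivalent to (1). The rest is replaced by two observations.

- The logarithm of the product (1) is the flux of a harmonic function (Lemma 3). The martingale property then follows from the formula $\mathbb Ee^X=e^{\mathbb EX+\operatorname{Var}X/2}$ for one Gaussian variable (Lemma 5). This replaces steps 1 and 2. The law of the curves is never identified.
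- It suffices to explore the odd lines, and the same product is defined throughout this exploration. Every factor is at most $1$. The product is empty on success, and one factor tends to $0$ on failure (Lemma 4). This replaces steps 3–5.

Conditioning exponentials of the field on local sets is a known technique [ASW, ALS2, AB]. The flux through a whole boundary component was used as a martingale in [ALS1, Section 2]. Here we take the flux through cuts joining the even marked points, for which the conditional variance cancels part of the conditional mean.

## 2. The exploration

### Standard facts

We use two basic properties of level lines. See [SS, WW] for simply connected domains, and [ASW, Section 3] and [ALS1, Section 3] for finitely connected ones. Both properties are also inputs of [HLW, Section 5].

Consider a GFF in a simply or doubly connected domain, with boundary values $0$ and $\pi$ on finitely many arcs. Call the points where the value changes *jump points*.

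**(L1)** A level line starts from each jump point and is determined by the field. Almost surely it is a simple curve, continuous up to and including its end, that touches the boundary only at its endpoints and ends at another jump point. One side carries the value $0$ and the other the value $\pi$. At both endpoints these values match those of the adjacent boundary arcs.

**(L2)** Given a level line up to a stopping time, the field in its complement is a GFF with the old values on the old boundary and the values $0$ and $\pi$ on the two sides of the curve. Given a whole line, the level lines from the remaining jump points are those of this conditional field.

### Exploring the odd lines

Trace $\gamma^1,\gamma^3,\dots,\gamma^{n-1}$ one after another in continuous time. Say that $\gamma^j$ *fails* if it does not end at $y_j$. Stop at the time $T$ when a failing line ends or, if none fails, when the last line ends. Let $(\mathcal F_t)$ be the filtration of this exploration. Let $K_t$ consist of all the odd points $x_j$ together with all lifts of what has been traced by time $t$.

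If no line fails, the region between $\gamma^{k-1}$ and $\gamma^{k+1}$ has only two jump points, $x_k$ and $y_k$. By (L1) and (L2), $\gamma^k$ then ends at $y_k$. Hence, up to a null set,
$$E=\{\text{no odd line fails}\}.$$

A *slit system* $K$ is a family of disjoint simple arcs $K^j$, indexed by the odd integers, with $K^{j+n}=K^j+2\pi$. The slit $K^j$ runs from $x_j$ to a tip $z_j$, and may be the single point $x_j$. Apart from $x_j$ it lies in $S$, except that we allow $z_j=y_j$. In that case the slit is *complete*.

For $t<T$, the set $K_t$ is a slit system. The set $K_T$ is one exactly when $E$ occurs, and then all its slits are complete.

### Splitting the conditional mean

For a slit system $K$, give each boundary point (prime end) of $S\setminus K$ an integer *label* $h$:

- $h=p$ on $(x_p,x_{p+1})\cup(y_p,y_{p+1})$;
- $h=j-1$ on the left side of $K^j$, and $h=j$ on its right side.

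Let $a_K$ and $b_K$ be the integrals of $\lceil h/2\rceil$ and $\lfloor h/2\rfloor$ against harmonic measure in $S\setminus K$. Write $a_0,b_0$ when $K=K_0$.

These integrals converge. Indeed, $h-n\operatorname{Re}z/2\pi$ is bounded and periodic, and the real part of a Brownian motion stopped on leaving $S$ is an $L^2$-bounded martingale. For the same reason, each of the harmonic functions $a_K,b_K$ differs from $N\operatorname{Re}z/2\pi$ by a bounded periodic function.

The boundary values of $a_K$ do not jump at the even points $x_k,y_k$. Those of $b_K$ jump only there; in particular, $b_K=(j-1)/2$ on both sides of $K^j$.

Since $\lceil h/2\rceil-\lfloor h/2\rfloor$ is the indicator that $h$ is odd, (L2) gives the following. If $\tau\le T$ is a stopping time at which $K=K_\tau$ is a slit system, then
$$\text{given }\mathcal F_\tau,\ \ \Phi\text{ is a GFF in }C\setminus K\text{ with mean }\pi(a_K-b_K).\tag{2}$$

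## 3. The product of cross-ratios

Let $K$ be a slit system. The points $x_k$ and $y_k$ lie on the boundary of the same component $\Omega_k$ of $S\setminus K$, and this component is simply connected. Let $F_k$ map $\Omega_k$ conformally onto the upper half-plane $\mathbb H$, with $F_k(x_k)=0$ and $F_k(y_k)=\infty$. Let $O_k$ be the set of odd $j$ such that $K^j$ is incomplete and lies on $\partial\Omega_k$.

Going counterclockwise along $\partial\Omega_k$ from $x_k$ to $y_k$, the label rises from $k$ and then falls back to $k$. This part of the boundary is mapped to $(0,\infty)$. So for $j\in O_k$ with $j>k$, the set $\{h\ge j\}$ is a boundary arc with endpoints $z_j$ and $y_j$, and $0<F_k(z_j)<F_k(y_j)$.

Symmetrically, for $j\in O_k$ with $j<k$, the set $\{h<j\}$ is a boundary arc with endpoints $z_j$ and $y_j$, and $F_k(y_j)<F_k(z_j)<0$.

In both cases let $J_{jk}$ be the interval between $F_k(z_j)$ and $F_k(y_j)$. Define
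$$q_{jk}(K)=\frac{F_k(z_j)}{F_k(y_j)}\in(0,1),\qquad M(K)=\prod_{k\bmod n}\ \prod_{j\in O_k}q_{jk}(K).$$
The outer product is over the $N$ even residues, which makes sense because $q_{j+n,k+n}=q_{jk}$. Clearly
$$0\le M(K)\le1,\qquad M(K)=1\ \text{ if all slits are complete.}\tag{3}$$

For $K=K_0$ we have $\Omega_k=S$ and $z_j=x_j$. We may take
$$F_k(z)=\frac{\sinh c(z-\alpha_k)}{\cosh c(z-\beta_k)},$$
which is $e^{\pi z/r}$ followed by an automorphism of $\mathbb H$. Then $F_k(y_j)=\cosh c(\beta_j-\alpha_k)/\sinh c(\beta_j-\beta_k)$. Therefore
$$M(K_0)\ \text{ is the right side of (1).}\tag{4}$$

### The product as a flux

A *cut system* $\sigma$ is a family of disjoint smooth simple arcs $\sigma_k$, indexed by the even integers, with $\sigma_{k+n}=\sigma_k+2\pi$. The cut $\sigma_k$ runs through $S$ from $x_k$ to $y_k$ and meets $\partial S$ at right angles.

Every slit system avoids some cut system: take the hyperbolic geodesics $\sigma_k=F_k^{-1}(i\mathbb R_+)$. They are disjoint because their endpoints do not interlace. By Schwarz reflection they are smooth up to $\partial S$ and orthogonal to it.

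The *flux* of a function $u$ through $\sigma$ is
$$L(u)=\sum_{k\bmod n}\int_{\sigma_k}\partial_\nu u\,|dz|,$$
where $\nu$ is the unit normal pointing to the right of $\sigma_k$.

**Lemma 3.** *If the slit system $K$ avoids the cut system $\sigma$, then $M(K)=e^{-\pi L(a_K)}>0$.*

*Proof.* Fix $k$. Near $x_k$ and $y_k$ we have $a_K=k/2$ on $\partial S$, so $a_K$ extends harmonically across $\partial S$ there. Its flux through $\sigma_k$ is therefore finite. This flux is the increment from $x_k$ to $y_k$ of a harmonic conjugate of $a_K$ in $\Omega_k$. So it does not depend on $\sigma_k$, and we may compute it in $\mathbb H$ along the imaginary axis.

Summing over odd $j$, we have
$$\lceil h/2\rceil-k/2=\sum_{j>k}\mathbf 1\{h\ge j\}-\sum_{j<k}\mathbf 1\{h<j\},$$
and on $\partial\Omega_k$ only the terms with $j\in O_k$ contribute. Hence $u=a_K\circ F_k^{-1}-k/2$ is the Poisson integral of $\operatorname{sgn}(t)\sum_{j\in O_k}\mathbf 1_{J_{jk}}(t)$. Differentiating the Poisson kernel and using Tonelli's theorem,
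$$\pi\int_0^\infty\partial_xu(iy)\,dy=\sum_{j\in O_k}\int_{J_{jk}}\int_0^\infty\frac{2|t|y}{(t^2+y^2)^2}\,dy\,dt=\sum_{j\in O_k}\int_{J_{jk}}\frac{dt}{|t|}=-\sum_{j\in O_k}\log q_{jk}(K).$$
Now sum over $k$. ∎

### The product vanishes on failure

**Lemma 4.** *If a line fails, then $M(K_t)\to0$ as $t\uparrow T$.*

*Proof.* Suppose that $\gamma^j$ fails and ends at $w$. By (L1), applied in the complement of the earlier lines, $w$ lies on no other slit, and either $w=x_p$ with $p$ even or $w=y_p$ with $p\ne j$ odd. Assume $p>j$ and put $k=j+1$. The case $p<j$ is the mirror image, with $k=j-1$.

Since $M(K_t)\le q_t:=q_{jk}(K_t)$, it suffices to show that $q_t\to0$. After scaling, $F_k$ maps the boundary arcs $\{h<j\}$ and $\{h>j\}$ of $\Omega_k$ to $(-1,-q_t)$ and $(0,\infty)$. The extremal distance between these intervals in $\mathbb H$ is a positive nondecreasing function of $q_t$. So it suffices to show that this distance tends to $0$.

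Choose $\delta<r$ so that the closed disc of radius $\delta$ about $w$ contains no other marked point and meets no slit other than $\gamma^j$. Let $\epsilon_t$ be the largest distance from $w$ of a point of $\gamma^j$ traced during $[t,T]$. Then $\epsilon_t\to0$.

For $\epsilon_t<R<\delta$, start from $w+R$ if $w=x_p$, and from $w-R$ if $w=y_p$. This point has label $p$ or $p-1$ respectively, and in both cases the label exceeds $j$. The point lies on the boundary of the part of $S$ to the left of the crosscut $\gamma^j$. Follow the circle of radius $R$ about $w$ into $S$ until it first hits $\gamma^j$. It arrives on the left side of $\gamma^j$, at a point traced before time $t$. The label there is $j-1$.

Thus, for each $R\in(\epsilon_t,\delta)$, the two boundary arcs are joined in $\Omega_k$ by a circular arc with centre $w$, radius $R$ and angle at most $\pi$. By the length–area estimate [A, Chapter 4], their extremal distance is at most $\pi/\log(\delta/\epsilon_t)$, which tends to $0$. ∎

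## 4. The Gaussian identity

**Lemma 5.** *Let $U$ be a deterministic relatively open subset of $\overline C$ that contains a cut system $\sigma$. Let $\tau\le T$ be a stopping time with $K_\tau\cap U=\emptyset$ almost surely. Then $K_\tau$ is a slit system, and*
$$\mathbb E\,M(K_\tau)=M(K_0).$$

*Proof.* Write $K=K_\tau$. Up to time $\tau$, the line $\gamma^j$ stays between $\sigma_{j-1}$ and $\sigma_{j+1}$, where the only marked points are $x_j$ and $y_j$. So no line has ended at a wrong point, and $K$ is a slit system.

*Step 1: a test function.* Let $\chi$ be the step function equal to $(j-1)/2$ between $\sigma_{j-1}$ and $\sigma_{j+1}$, and put $g=\chi-b_0$. The function $g$ is periodic and bounded. Off $\sigma$, it is harmonic and vanishes on $\partial C$. Across each cut it jumps by $1$ from left to right, while its gradient is continuous.

Take a smooth function $\psi$ on $\overline C$, compactly supported in $U$ and equal to $1$ near $\sigma$. Put
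$$f=(1-\psi)g,\qquad\rho=\Delta f .$$
Both functions are deterministic and smooth on $\overline C$, and $\rho$ is supported in $U$. Off $\sigma$ we have $\rho=-\Delta(\psi g)$.

*Step 2: $\rho$ measures flux.* The function $v=a_K-a_0$ is periodic and bounded. In $U$ it is harmonic and vanishes on $\partial C$, so it is smooth up to the boundary there.

Apply Green's second identity to $v$ and $\psi g$ in $C\setminus\sigma$. Both functions vanish on $\partial C$. On the two sides of a cut the terms $v\,\partial_\nu g$ cancel, while the terms $g\,\partial_\nu v$ leave $\partial_\nu v$. The ends of the cuts contribute nothing: at distance $d$ from them, $g$ and $\nabla v$ are bounded, $v=O(d)$ and $\nabla g=O(1/d)$. Hence $\int_{C\setminus\sigma}v\,\Delta(\psi g)=L(v)$, that is,
$$\int_C\rho\,(a_K-a_0)=L(a_0)-L(a_K).\tag{5}$$

*Step 3: mean and variance.* Let $X=(\Phi,\rho)$. By (2), given $\mathcal F_\tau$, the variable $X$ is Gaussian with mean $\pi\int\rho\,(a_K-b_K)$ and variance $\int\rho\,u$, where
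$$u(z)=\int G_{C\setminus K}(z,w)\,\rho(w)\,d^2w .$$
The support of $\rho$ touches $\partial C$, but this is harmless. Since $\rho$ is bounded, $X$ is an $L^2$ limit of pairings with test functions compactly supported in $U\cap C$, and the conditional means and variances converge by dominated convergence.

The function $u$ is the unique bounded solution of $\Delta u=-2\pi\rho$ in $C\setminus K$ with zero boundary values. Now $b_K-b_0$ is bounded and harmonic in $C\setminus K$, and it has the same boundary values as $f$. Indeed, both vanish on $\partial C$, and both equal $(j-1)/2-b_0$ on $K^j$. Therefore
$$u=2\pi(b_K-b_0-f).$$

When we add half the variance to the mean, $b_K$ cancels:
$$\log\mathbb E[e^X\mid\mathcal F_\tau]=\pi\int\rho\,(a_K-b_K)+\pi\int\rho\,(b_K-b_0-f)=\pi\int\rho\,(a_K-b_0-f).$$
Subtract the same identity at time $0$. By (5) and Lemma 3,
$$\frac{\mathbb E[e^X\mid\mathcal F_\tau]}{\mathbb E[e^X]}=\exp\Big(\pi\int\rho\,(a_K-a_0)\Big)=\frac{M(K_\tau)}{M(K_0)} .$$
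Taking expectations proves the lemma. ∎

## 5. Proof of Theorem 2

Write $M_t=M(K_t)$. Call a stopping time $\tau\le T$ *good* if, for every stopping time $\theta\le\tau$, the set $K_\theta$ is almost surely a slit system and $\mathbb EM_\theta=M_0$. If $\tau$ and $\tau'$ are good, so is $\tau\vee\tau'$, because
$$M_\theta=M_{\theta\wedge\tau}+M_{\theta\wedge\tau'}-M_{\theta\wedge\tau\wedge\tau'}\qquad\text{for }\theta\le\tau\vee\tau'.$$

Fix a countable base for the topology of $\overline C$. List as $U_1,U_2,\dots$ those finite unions of basic sets that contain a cut system and whose closures avoid $K_0$. Every slit system avoids some cut system, so by compactness it avoids some $\overline{U_s}$.

Let $\tau_s$ be the first time that $K_t$ meets $\overline{U_s}$, or $T$ if there is no such time. By continuity $K_{\tau_s}\cap U_s=\emptyset$, so $\tau_s$ is good by Lemma 5. Hence $T_s=\max(\tau_1,\dots,\tau_s)$ is good, and $\mathbb EM_{T_s}=M_0$. Moreover, whenever $K_t$ is a slit system, $T_s\ge t$ for all large $s$.

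- On $E$, the set $K_T$ is a slit system with all slits complete. So for large $s$ we have $T_s=T$ and $M_{T_s}=1$.
- Off $E$, the set $K_t$ is a slit system exactly when $t<T$. So $T_s<T$ and $T_s\uparrow T$, and Lemma 4 gives $M_{T_s}\to0$.

Thus $M_{T_s}\to\mathbf 1_E$ almost surely. By (3) and bounded convergence, $\mathbb P[E]=M_0$. By (4), this is (1). ∎

## 6. Proof of Theorem 1

It remains to write (1) in theta notation. In the notation of [WhW], $\Theta_1(x)=\vartheta_1(x/2,e^{-r})$ and $\Theta_3(x)=\vartheta_4(x/2,e^{-r})$. Put $Q=e^{-2\pi^2/r}$. Jacobi's imaginary transformation and the product expansions [WhW, §§21.51 and 21.3] give
$$\Theta_1(x)=A\,e^{-x^2/4r}\sinh(cx)\prod_{s\ge1}(1-Q^se^{2cx})(1-Q^se^{-2cx}),$$
$$\Theta_3(x)=A\,e^{-x^2/4r}\cosh(cx)\prod_{s\ge1}(1+Q^se^{2cx})(1+Q^se^{-2cx}),$$
with the same constant $A=2\sqrt{\pi/r}\,Q^{1/8}\prod_{s\ge1}(1-Q^s)$. The $s$-th factors of the two products equal
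$$4Q^s\sinh c(2\pi s+x)\sinh c(2\pi s-x)\qquad\text{and}\qquad4Q^s\cosh c(2\pi s+x)\cosh c(2\pi s-x).$$

Let $d_p=\alpha_p-\beta_p$, and note that
$$(\alpha_j-\alpha_k)^2+(\beta_j-\beta_k)^2-(\alpha_j-\beta_k)^2-(\beta_j-\alpha_k)^2=-2d_jd_k .$$
The constants $A$ and $4Q^s$ cancel in the following ratio, and we get
$$e^{-d_jd_k/2r}\,\frac{|\Theta_1(\alpha_j-\alpha_k)\,\Theta_1(\beta_j-\beta_k)|}{\Theta_3(\alpha_j-\beta_k)\,\Theta_3(\beta_j-\alpha_k)}=\prod_{s\in\mathbb Z}q_{j+sn,\,k}(K_0).\tag{6}$$

In $Z^{(0)}_{\rm cro}/Z_{\rm ann}$, only pairs of indices of opposite parity survive, both in the exponential and in the theta factors. This ratio is therefore the product of the left side of (6) over odd $j$ and even $k$ in $\{1,\dots,n\}$. By Theorem 2,
$$\mathbb P[E]=\frac{Z^{(0)}_{\rm cro}(\alpha,\beta)}{Z_{\rm ann}(\alpha,\beta)} .\tag{7}$$

For general $(m,\ell)$, relabel the inner points by $\beta'_p=\beta_{p+2m}+2\pi\ell=\beta_{p+2m+n\ell}$. The index shift is even, so the field is unchanged, and the event $E$ for $\beta'$ is $E_{m,\ell}$.

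The relabelling also leaves $Z_{\rm ann}$ unchanged. Indeed, $|\Theta_1|$ and $\Theta_3$ are even and $2\pi$-periodic, their exponents depend only on parities, and $\sum_{p=1}^n(-1)^p\beta_{p+2}=\sum_{p=1}^n(-1)^p\beta_p$. So (7) applied to $\beta'$ is the first assertion of Theorem 1.

Finally, suppose that all lines cross. By (L1) and (L2) they are disjoint, and $\gamma^p$ ends at $y_{\phi(p)}$ with $\phi(p)-p$ even. The map $\phi:\mathbb Z\to\mathbb Z$ is then strictly increasing and satisfies $\phi(p+n)=\phi(p)+n$. It is therefore a shift by an even number, which can be written uniquely as $2m+n\ell$ with $1\le m\le N$. So the crossing event is the disjoint union of the events $E_{m,\ell}$, and the second assertion follows. ∎
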